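\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Sharp failure of the energy equality]{Sharp failure of the energy equality for non-resistive MHD and viscoelastic flows}
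\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp integrability exponent for the energy equality of the viscous non-resistive MHD equations and of incompressible Hookean viscoelasticity on the torus. In every dimension $d\ge3$, we construct unforced Leray-Hopf solutions with a strict energy inequality whose velocity lies in $C_tH^1\cap C_tC^\alpha$ for all $\alpha<1$ and whose magnetic field, or deformation tensor, lies in $C_tL^q$ for all $q<4$. Thus the exponent $4$ in the Lions-type criterion for these systems cannot be lowered. More generally, for velocity gradients in $L^r$ with $2\le r<\infty$, the threshold is $q=2r/(r-1)$. This also holds in two dimensions when $r\ge3$. The solutions have prescribed energy and connect two static equilibria in finite time. As a consequence, Leray-Hopf solutions of this regularity are not unique.
\end{abstract}

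\maketitle

\section{Introduction}

\subsection{Viscous fluids with frozen-in fields}
We consider on $\TT^d=\RR^d/\ZZ^d$, $d\ge2$, the system
\begin{equation}\label{eq:main}
\begin{cases}
\p_tu-\Delta u+\D(u\otimes u-FF^T)+\nabla p=0,\\
\p_tF_i+\D(F_i\otimes u-u\otimes F_i)=0,\\
\D u=\D F_i=0,\qquad 1\le i\le N.
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ is the pressure, and $F$ is a $d\times N$ matrix with columns $F_i$. For $N=1$, these are the viscous non-resistive MHD equations and $F$ is the magnetic field. For $N=d$ and $\det F=1$, this is the Hookean viscoelastic model studied in \cite{LLZ} and $F$ is the deformation tensor. The energy is
\[
E(t)=\frac12\int_{\TT^d}\big(|u|^2+|F|^2\big)\,dx,
\]
and smooth solutions obey the energy equality
\begin{equation}\label{eq:EE}
E(t)+\int_s^t\|\nabla u\|_2^2\,d\tau=E(s)\qquad\text{for all } s\le t.
\end{equation}

\begin{definition}
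Let $J=[0,T]$ or $J=[0,\infty)$. A weak solution on $J$ is a pair
\[
u\in C_w(J;L^2)\cap L^2_{\rm loc}(J;H^1),\qquad F\in C_w(J;L^2)
\]
that satisfies \eqref{eq:main} in distributions, the first equation being tested against divergence-free fields. It is a Leray-Hopf solution if \eqref{eq:EE} holds with $\le$ in place of $=$, for $s=0$ and almost every $s\in J$, and for all $t\ge s$.
\end{definition}

We call a time-independent field $F\in L^2$ an \emph{equilibrium} if $(0,F)$ is a weak solution.

\subsection{The Lions threshold}
For the Navier-Stokes equations, Lions \cite{Lions} proved that Leray-Hopf solutions in $L^4_{t,x}$ satisfy the energy equality. Shinbrot \cite{Shinbrot} extended this to $L^p_tL^q$ with $\frac1p+\frac1q\le\frac12$ and $q\ge4$. By interpolation with the energy bound, these classes reduce to that of Lions.

The same criteria are known for \eqref{eq:main} when they are imposed on both $u$ and $F$. This is due to He and Zi \cite{HZ} for viscoelastic flows on the torus, and to Tan and Wu \cite{TW1,TW2} for viscoelastic flows and non-resistive MHD in domains. We record a version with an additional exponent $r$, in which $r=2$ is the classical case. Its standard proof is given in Appendix \ref{app:EE}.

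\begin{theorem}[Lions-type criterion]\label{thm:positive}
Let $d\ge2$, $2\le r<\infty$, and $\frac1r+\frac2q\le1$. If a weak solution of \eqref{eq:main} on $[0,T]$ satisfies $u\in L^4_{t,x}$, $\nabla u\in L^r_{t,x}$ and $F\in L^q_{t,x}$, then \eqref{eq:EE} holds.
\end{theorem}

Tan and Wu \cite{TW1} ask how much regularity a Leray-Hopf solution needs for \eqref{eq:EE} to hold. As in Onsager's conjecture for the Euler equations \cite{CET,Isett}, a sharp answer requires counterexamples just below the threshold.

\begin{question}\label{q:main}
Can the energy equality fail for Leray-Hopf solutions of \eqref{eq:main} with $u,F\in L^q_{t,x}$ for all $q<4$? More generally, is the line $\frac1r+\frac2q=1$ in Theorem \ref{thm:positive} optimal?
\end{question}

We answer both parts affirmatively in every dimension $d\ge3$.

\begin{theorem}[Sharpness of the Lions exponent]\label{thm:sharp}
Let $d\ge3$ and $2\le r<\infty$, or let $d=2$ and $3\le r<\infty$. Let $N=1$ or $N=d$. There is a Leray-Hopf solution of \eqref{eq:main} on $[0,\infty)$, with $\det F=1$ if $N=d$, that has the following properties.
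\begin{enumerate}
\item For all $\alpha<1$ and all $q<\frac{2r}{r-1}$,
\[
u\in C_tW^{1,r}\cap C_tC^\alpha,\qquad F\in C_tL^q.
\]
In particular, $F\in C_tL^q$ for all $q<4$ when $r=2$.
\item For all $0\le s<t\le1$,
\[
E(t)+\int_s^t\|\nabla u\|_2^2\,d\tau<E(s).
\]
\item Infinitely many Leray-Hopf solutions with the regularity in $(1)$ have the same initial datum.
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the scope of this result.
\begin{enumerate}
\item For $q<4$, no additional time integrability of $F$ restores the energy equality, and neither does any H\"older bound on $u$ of exponent less than one.
\item For $d=3$ and $r=2$, both $u$ and $F$ lie in $L^\infty_tL^q$ for some $q>3$. This class is subcritical in the sense of Ladyzhenskaya, Prodi and Serrin. With positive resistivity, such a Leray-Hopf solution would be smooth for $t>0$ \cite{HX}.
\item The initial datum is not smooth. It can be taken arbitrarily close in $L^2$ to a constant equilibrium.
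\item In two dimensions we reach the threshold only for $r\ge3$, which gives $q<3$. We do not decide whether $4$ is sharp there. We also do not treat the classes $L^p_tL^q$ with $q\ge4$ and $\frac1p+\frac1q>\frac12$. The field $F$ is essential to the construction, so nothing follows for the Navier-Stokes equations.
\end{enumerate}
\end{remark}

\subsection{The main theorem}
Theorem \ref{thm:sharp} is a consequence of the following flexibility statement.

\begin{theorem}[Main theorem]\label{thm:main}
Let $d$ and $r$ be as in Theorem \ref{thm:sharp}, and let $N\ge1$. Let $\bar u\in C_c^\infty((0,1)\times\TT^d)$ be divergence-free with zero spatial mean. Let $\bar F$ be a smooth, nowhere vanishing matrix field on $[0,1]\times\TT^d$ such that $(\bar u,\bar F)$ satisfies the last two lines of \eqref{eq:main}. Denote the energy of this pair by $\bar E$.

There is a constant $e_*\ge0$, depending only on $(\bar u,\bar F)$ and equal to zero if $\bar u=0$ and $\bar F$ is constant, with the following property. For every $\ep>0$ and every smooth function $e>\bar E+e_*$ on $[0,1]$, there is a weak solution $(u,F)$ on $[0,1]$ such that:
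\begin{enumerate}
\item $u\in C_tW^{1,r}\cap C_tC^\alpha$ and $F\in C_tL^q$ for all $\alpha<1$ and $q<\frac{2r}{r-1}$;
\item $E(t)=e(t)$ for all $t\in[0,1]$;
\item $\|u-\bar u\|_{C^0_{t,x}}+\|\nabla(u-\bar u)\|_{C_tL^r}\le\ep$;
\item $u(0)=u(1)=0$, and $F(0)$ and $F(1)$ are equilibria;
\item $F$ is a limit in $C_tL^q$ of push-forwards of $\bar F(0)$ by smooth volume-preserving diffeomorphisms isotopic to the identity.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:frozen}
Property $(5)$ preserves the constraints of both models. If $\det\bar F(0)=1$, then $\det F=1$ almost everywhere. If $d=3$, $N=1$ and $\bar F(0)$ has zero mean, then the magnetic helicity of $F(t)$ equals that of $\bar F(0)$ for all $t$, since helicity is continuous on $L^2$.
\end{remark}

\subsection{Main ideas of the construction}
We use a convex integration scheme in which only the momentum equation carries an error. This error is cancelled by the stress $FF^T$, and the velocity perturbation serves only to stretch the field. Each iteration has two steps.

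The first step moves the error onto a small set of particles, where it has a large amplitude $S$ and the same $L^1$ norm up to a constant. The second step acts on these particles only. A sequence of shears amplifies the field to size at least $\sqrt S/K$, where $K$ is a large parameter. A final shear of size $K$ then produces the required stress up to a relative error $1/K$.

Two facts make the resulting exponent sharp. First, the amplification is exponential in the number of shears, so it does not affect the scaling. Second, for $d\ge3$ the normal of the final shear can be chosen nearly orthogonal to the strong field left by earlier iterations. The amplitude $S$ therefore has to grow only by a factor $K$ per iteration. In two dimensions this choice is not available and we need a factor $K^2$.

The spatial frequencies are unconstrained, because each perturbation of the motion has small amplitude and bounded gradient. This lets us reduce the iteration to a computation with finitely many time-dependent matrices.

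\subsection{Comparison with previous works}

\subsubsection*{Failure of the energy equality}
The Navier-Stokes solutions of \cite{BV,CL22} violate the energy equality, but they are not Leray-Hopf. For forced Navier-Stokes equations, \cite{CL21} gives examples of anomalous dissipation with forces in $L^{2-}_tH^{-1}$. Unforced Leray-Hopf solutions have been obtained by convex integration for weakened dissipation, namely for small fractional powers of the Laplacian \cite{CDR,DR} and for strongly shear-thinning fluids \cite{BMS}.

For viscoelastic models, Chen and Liu \cite{ChenLiu} treat the hypoviscous incompressible case, and Li, Qu, Zeng and Zhang \cite{LQZZ} treat compressible models. Neither construction gives $u\in L^2_tH^1$. We know of no published Leray-Hopf solution of \eqref{eq:main} with a strict energy inequality.

\subsubsection*{Nonuniqueness of Leray-Hopf solutions}
Nonunique Leray-Hopf solutions of the Navier-Stokes equations were constructed with a force in \cite{ABC}, and without a force on $\RR^3$ in \cite{HWY,HQSZ}. The latter solve \eqref{eq:main} with $F=0$. They have unbounded velocity and satisfy the energy equality, so they do not bear on Question \ref{q:main}.

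\subsubsection*{Techniques}
Solving the induction equation exactly by means of volume-preserving diffeomorphisms is due, in convex integration, to Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP1,EPP2}. It is also used in the recent work of Giardi and Sz\'ekelyhidi \cite{GS} on the Onsager conjecture for ideal MHD. Those results concern inviscid equations and H\"older exponents below $1/3$.

Our trees are a version of the laminates of finite order of M\"uller and \v Sver\'ak \cite{MS03}, and we impose the volume constraint through flows of divergence-free fields as in \cite{MS99}. The formulation by subsolutions and stress errors goes back to De Lellis and Sz\'ekelyhidi \cite{DS09,DS13}, and mollification along trajectories to Isett \cite{IsettBook}. Concentrating the error before correcting it, at a bounded cost in $L^1$, is a technique of Cheskidov and Luo \cite{CL22}, who concentrate in time. Exponential stretching by alternating piecewise linear shears is familiar from mixing, see \cite{ELM}.

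\subsection{Notations}
We write $(f\otimes g)_{kl}=f_kg_l$, $(\D U)_k=\p_lU_{kl}$ and $(\nabla u)_{kl}=\p_lu_k$. The norm $|\cdot|$ is Euclidean. The eigenvalues of a symmetric matrix are $\lambda_1\ge\dots\ge\lambda_d$. Points in space are denoted by $x$ and particle labels by $a$. A dot is a time derivative at fixed $a$.

\subsection{Organization of the paper}
Section \ref{sec:outline} states the main iteration proposition and derives the theorems from it. Section \ref{sec:trees} reduces the construction of approximate solutions to that of trees. Section \ref{sec:conc} concentrates the error, and Section \ref{sec:proof} cancels it. Appendix \ref{app:EE} proves Theorem \ref{thm:positive}, and Appendix \ref{app:tools} contains two technical lemmas.

\section{Outline of the proof}\label{sec:outline}

\subsection{The relaxed system}
Fix the reference field $F_*=\bar F(0)$. A \emph{motion} is a smooth family $X(t,\cdot)$, $t\in[0,1]$, of volume-preserving diffeomorphisms of $\TT^d$, isotopic to the identity, that does not depend on $t$ near $t=0$ and near $t=1$. We identify it with a lift for which $X-a$ is periodic. To a motion we attach the functions of $(t,a)$
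\[
A=\nabla X,\qquad L=\dot AA^{-1},\qquad \Phi=AF_*,\qquad \sigma=\Phi\Phi^T,
\]
and the Eulerian fields $u=\dot X\circ X^{-1}$ and $F=\Phi\circ X^{-1}$. Then $L=(\nabla u)\circ X$. By the Cauchy formula, $(u,F)$ satisfies the last two lines of \eqref{eq:main}.

\begin{definition}
A subsolution is a pair $(X,\Sigma)$, where $X$ is a motion and $\Sigma(t,a)$ is a smooth symmetric matrix field, such that for some smooth $p$
\begin{equation}\label{eq:sub}
\ddot X\circ X^{-1}+\nabla p=\D(\Sigma\circ X^{-1}).
\end{equation}
Its error and its energy are
\[
R=\Sigma-\sigma-L-L^T,\qquad \mathcal E(t)=\frac12\int_{\TT^d}\big(|\dot X|^2+\Tr\Sigma\big)\,da.
\]
\end{definition}

Since $\Tr L=0$, a subsolution satisfies
\begin{equation}\label{eq:reynolds}
\p_tu-\Delta u+\D(u\otimes u-FF^T)+\nabla p=\D(R\circ X^{-1}),\qquad
\mathcal E=E+\frac12\int_{\TT^d}\Tr R\,da.
\end{equation}
We will make $R$ tend to zero while keeping $\mathcal E$ fixed.

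\subsection{Concentration and scaling}
The following heuristic explains the exponents and is not used in the proof. Suppose that the error has size $m$ in $L^1$ and varies at rate $\gamma$ along trajectories. One iteration replaces $(m,\gamma)$ by about $(m/K,K\gamma)$, so that $m\approx\gamma^{-1}$ throughout. The perturbation occupies a volume $m/S$. Ignoring powers of $K$, the increments of $\nabla u$ and $F$ therefore satisfy
\[
\|\delta\nabla u\|_r^r\approx\gamma^r\,\frac mS,\qquad \|\delta F\|_q^q\approx S^{q/2}\,\frac mS.
\]
Both are small if $\gamma^{r-1}\ll S\ll\gamma^{2/(q-2)}$. Such an $S$ exists exactly when $\frac1r+\frac2q>1$.

\subsection{The main iteration proposition}
For $\gamma\in\NN$ and $0\le j\le\gamma$, define the windows
\[
I_j^\gamma=\{t\in[0,1]:|t-j/\gamma|\le3/\gamma\}.
\]
For a function $f(t,a)$, set
\[
[f]_\gamma=|f|+\gamma^{-1}|\dot f|,\qquad
\|f\|_{(\gamma)}=\max_j\int_{\TT^d}\sup_{t\in I_j^\gamma}[f]_\gamma\,da.
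\]
Note that $[f]_\gamma$ is a pointwise quantity. The constants $c_0\in(0,1)$ and $C_0\in\NN$ below depend only on $d$ and are fixed in Sections \ref{sec:conc} and \ref{sec:proof}.

\begin{definition}\label{def:adm}
Let $\gamma,K\in\NN$ and $m,S>0$. A subsolution is $(\gamma,m,S,K)$-admissible if there is a smooth function $g(t)>0$ such that, with $R^\circ=R-g\Id$, the following hold everywhere:
\begin{gather}
|L|\le c_0\gamma,\qquad |\dot g|\le c_0\gamma g,\tag{A1}\label{A1}\\
\|R^\circ\|_{(\gamma)}\le c_0\min g,\qquad 4C_0m/K\le g\le m,\tag{A2}\label{A2}\\
[R^\circ]_\gamma\le S/K,\qquad m\le S/K,\qquad K^2\gamma\le S,\tag{A3}\label{A3}\\
2^{-K}S\le\lambda_1(\sigma)\le S/K,\qquad \lambda_{d-1}(\sigma)\le S/K^2.\tag{A4}\label{A4}
\end{gather}
\end{definition}

In particular, \eqref{A2} forces $K\ge4C_0$.

\begin{proposition}[Main iteration]\label{prop:main}
Let $d\ge2$, let $(X,\Sigma)$ be $(\gamma,m,S,K)$-admissible, and set
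\[
\wt\gamma=C_0K\gamma,\qquad \wt m=C_0m/K.
\]
For every $\eta>0$ there is a subsolution $(\wt X,\wt\Sigma)$ with the same energy such that:
\begin{enumerate}
\item $|\wt L|\le c_0\wt\gamma$;
\item $\|\wt R-\wt m\Id\|_{(\wt\gamma)}\le c_0\wt m$ and $[\wt R-\wt m\Id]_{\wt\gamma}\le C_0S$;
\item $C_0^{-1}\min\lambda_1(\sigma)\le\lambda_1(\wt\sigma)\le C_0S$ and $\lambda_2(\wt\sigma)\le C_0S/K$;
\item the Eulerian fields satisfy
\[
\|\wt u-u\|_{C^0_{t,x}}\le\eta,\qquad
\|\nabla(\wt u-u)\|_{C_tL^1}\le\frac{\wt\gamma m}{S},\qquad
\|\wt F-F\|_{C_tL^2}^2\le C_0m.
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: The first subsolution.}
Let $X_0$ be the flow of $\bar u$. Using the antidivergence $\mathcal R$ of Appendix \ref{app:tools}, define the traceless symmetric tensor
\[
\bar R=\mathcal R\big(\p_t\bar u-\Delta\bar u+\D(\bar u\otimes\bar u-\bar F\bar F^T)\big).
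\]
Set $e_*=dc_0^{-1}\|\bar R\|_\infty$, $g_0=\frac2d(e-\bar E)$ and $m_0=\max g_0$. Then
\[
\Sigma_0=\sigma_0+L_0+L_0^T+\bar R\circ X_0+g_0\Id
\]
defines a subsolution with energy $e$. Since $\|\bar R\|_\infty<\frac12c_0\min g_0$, we can fix $\gamma_0\in\NN$ so large that \eqref{A1} and the first bound in \eqref{A2} hold with $g=g_0$.

\textbf{Step 2: Choice of parameters.}
For $n\ge0$ let
\begin{gather*}
K_n=(n+n_0)^2,\qquad P_n=\prod_{i<n}K_i,\\
\gamma_n=C_0^nP_n\gamma_0,\qquad m_n=C_0^nP_n^{-1}m_0,\qquad S_n=D^{n+1}P_{n+2}^{\,r-1}.
\end{gather*}
First choose $D$ larger than $4C_0$, $\gamma_0$, $m_0$, $\max\lambda_1(\sigma_0)$ and $\max[\bar R\circ X_0]_{\gamma_0}$, and so large that
\begin{equation}\label{eq:D}
2(\gamma_0^rm_0)^{1/r}\sum_{n\ge0}\big(C_0^{r+1}/D\big)^{(n+1)/r}\le\ep/2.
\end{equation}
Then choose $n_0\in\NN$ so large that $K_0\ge4C_0m_0/\min g_0$ and
\begin{equation}\label{eq:n0}
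2^{-K_n}S_n\le C_0^{-n}\min\lambda_1(\sigma_0)\qquad\text{for all } n\ge0.
\end{equation}
This is possible because $\min\lambda_1(\sigma_0)>0$ and $\log(C_0^nS_n)\le C(n+2)\log(n+n_0+1)$, with $C$ independent of $n$ and $n_0$.

Since $r\ge2$, these parameters satisfy
\[
S_n\ge DK_n^2,\qquad m_n\le m_0\le S_n/K_n,\qquad K_n^2\gamma_n\le D^{n+1}P_{n+2}\le S_n.
\]
Hence $(X_0,\Sigma_0)$ is $(\gamma_0,m_0,S_0,K_0)$-admissible.

\textbf{Step 3: Iteration.}
Suppose that $(X_n,\Sigma_n)$ is $(\gamma_n,m_n,S_n,K_n)$-admissible and that $\lambda_1(\sigma_n)\ge C_0^{-n}\min\lambda_1(\sigma_0)$. Proposition \ref{prop:main}, applied with $\eta_n=\ep2^{-n-2}\gamma_{n+1}^{-n}$, gives $(X_{n+1},\Sigma_{n+1})$. We check that it is admissible at level $n+1$ with $g=m_{n+1}$.

Conditions \eqref{A1} and \eqref{A2} are immediate. The lower bound on $\lambda_1$ propagates and, by \eqref{eq:n0}, gives the lower bound in \eqref{A4}. Next,
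\[
S_{n+1}=DK_{n+2}^{r-1}S_n\ge4C_0K_{n+1}S_n,
\]
which gives \eqref{A3} and the upper bound on $\lambda_1$. If $d\ge3$, then $K_{n+1}\le4K_n$ yields
\[
\lambda_{d-1}(\sigma_{n+1})\le\lambda_2(\sigma_{n+1})\le C_0S_n/K_n\le S_{n+1}/K_{n+1}^2.
\]
If $d=2$, then $r\ge3$ yields $\lambda_1(\sigma_{n+1})\le C_0S_n\le S_{n+1}/K_{n+1}^2$.

\textbf{Step 4: Convergence.}
Let $w_n=u_{n+1}-u_n$. Since $|\nabla w_n|\le2\gamma_{n+1}$, interpolation gives
\[
\|\nabla w_n\|_{C_tL^r}^r\le2^r\,\frac{\gamma_{n+1}^rm_n}{S_n}
\le2^r\gamma_0^rm_0\Big(\frac{C_0^{r+1}}{D}\Big)^{n+1}\frac{K_n}{K_{n+1}^{r-1}}.
\]
The last factor is at most one. By \eqref{eq:D} and $\sum\eta_n\le\ep/2$, the sequence $u_n$ converges in $C^0_{t,x}\cap C_tW^{1,r}$ to a limit $u$ satisfying $(3)$. It also converges in $C_tC^\alpha$ for each $\alpha<1$, because $\sum\eta_n^{1-\alpha}\gamma_{n+1}^\alpha<\infty$.

Let $2\le q<\frac{2r}{r-1}$, so that $\theta=(r-1)(\frac q2-1)<1$. Since $|F_{n+1}-F_n|^2\le4dC_0S_n$, we have
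\[
\|F_{n+1}-F_n\|_{C_tL^q}^q\le(4dC_0S_n)^{\frac q2-1}C_0m_n
\le C^{n+1}(n+n_0+1)^4P_n^{\theta-1},
\]
with $C$ independent of $n$. As $P_n\ge(n!)^2$, the sequence $F_n$ converges in $C_tL^q$. This proves $(1)$ and $(5)$.

Finally, $\|R_n\|_{C_tL^1}\le(1+\sqrt d)m_n\to0$. Passing to the limit in \eqref{eq:reynolds} and in the equation for $F_n$, we obtain a weak solution with energy $e$. Near $t=0$ and $t=1$ we have $u_n=0$, so $\D(F_nF_n^T+R_n\circ X_n^{-1})$ is a gradient at these two times. In the limit this gives $(4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\bar u=0$. Let $\bar F$ be a constant unit vector if $N=1$, and $\bar F=\Id$ if $N=d$. Fix $\kappa>0$, and apply Theorem \ref{thm:main} with $e(t)=\bar E+\kappa(2-t)$ and $\ep^2<\kappa$. Since $\|\nabla u(t)\|_2\le\ep$,
\[
E(t)-E(s)+\int_s^t\|\nabla u\|_2^2\,d\tau\le(\ep^2-\kappa)(t-s)<0\qquad\text{for }0\le s<t\le1.
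\]
The condition $\det F=1$ for $N=d$ follows from Remark \ref{rem:frozen}.

Extend $(u,F)$ by $(0,F(0))$ for $t<0$ and by $(0,F(1))$ for $t>1$. These are equilibria and the extension is continuous in $L^2$. It therefore solves \eqref{eq:main} on $\RR$ and satisfies the energy inequality between any two times. The translates $(u,F)(\cdot-\tau)$, $\tau\ge0$, are Leray-Hopf solutions on $[0,\infty)$ with the common datum $(0,F(0))$. They are distinct because their energies are.

We also note that $F$ has mean $\bar F$, so that $\|u\|_2^2+\|F-\bar F\|_2^2\le4\kappa$.
\end{proof}

\section{Convex integration along particle paths}\label{sec:trees}

This section shows that a subsolution can be modified by prescribing, for each particle separately, a finite sequence of elementary changes of its history.

\subsection{States, waves and trees}
A \emph{state} is a triple $z=(F_*,A,\Sigma)$. Here $F_*$ is a $d\times N$ matrix, $A$ is a smooth path on $[0,1]$ in $SL_d(\RR)$, and $\Sigma$ is a smooth path of symmetric matrices. We give the set $\mathcal Z$ of states the metric induced by the norm $|F_*|+\|A\|_{C^2}+\|\Sigma\|_{C^1}$. The paths $L,\Phi,\sigma,R$ are defined from a state by the formulas of Section \ref{sec:outline}, and they depend continuously on it in $C^1([0,1])$. A subsolution determines a continuous map $a\mapsto z(a)\in\mathcal Z$.

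A \emph{wave} is a triple $W=(\xi,\zeta,H)$. Here $\xi\in\RR^d\setminus\{0\}$, $\zeta(t)$ is a smooth path of vectors that is constant near $t=0$ and near $t=1$, $H(t)$ is a smooth path of symmetric matrices, and
\[
\zeta(t)\cdot\xi=0,\qquad H(t)\xi=0.
\]
For $s\in\RR$, the wave acts on states by
\begin{equation}\label{eq:action}
W_sz=\big(F_*,\ A(\Id+s\,\zeta\otimes\xi),\ \Sigma+sAHA^T\big).
\end{equation}
The map $(s,z)\mapsto W_sz$ is Lipschitz on bounded sets.

\begin{definition}
Trees are defined recursively. The trivial tree leaves every state unchanged. A nontrivial tree consists of a wave $W$, numbers $s_-<0<s_+$, and two trees $\mathcal T_\pm$. It moves a state $z$ to $W_{s_\pm}z$ with probability $p_\pm=|s_\mp|/(s_+-s_-)$, and then applies $\mathcal T_\pm$. All trees are finite.

The hull of a tree at $z$ consists of $z$ and of all segments $\{W_sz':s_-\le s\le s_+\}$, where $z'$ ranges over the states at which a wave is applied.
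\end{definition}

Thus a tree has finitely many leaves $\ell$, with probabilities $p_\ell$ and outcomes $Z_\ell(z)$. We write $\mathbb E$ for the expectation over the random outcome $Z$. Note that $p_+s_++p_-s_-=0$.

\begin{proposition}[Realization of trees]\label{prop:real}
Let $(X,\Sigma)$ be a subsolution with states $z(a)$, and let $\mathcal U\subset\mathcal Z$ be open. Let $f_i:\mathcal Z\times\mathcal Z\to\RR$ and $b_i:\TT^d\to\RR$ be finitely many continuous functions. Suppose that for every $a$ there is a tree whose hull at $z(a)$ lies in $\mathcal U$ and for which
\[
\mathbb E\,f_i\big(z(a),Z(z(a))\big)<b_i(a)\qquad\text{for all } i.
\]
Then for every $\eta>0$ there is a subsolution $(\wt X,\wt\Sigma)$ with the same energy such that $\|\wt X-X\|_{C^1_tC^0_a}\le\eta$, all its states $\wt z(a)$ lie in $\mathcal U$, and
\[
\int_{\TT^d}f_i(z(a),\wt z(a))\,da<\int_{\TT^d}b_i\,da\qquad\text{for all } i.
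\]
\end{proposition}

\subsection{Adding one wave}

\begin{lemma}\label{lem:wave}
Let $(X,\Sigma)$ be a subsolution and $W=(\xi,\zeta,H)$ a wave. Let $\chi\in C_c^\infty((0,1)^d)$, and let $\psi$ be smooth and $1$-periodic with zero mean. Set $s_\delta(a)=\chi(a)\psi(\xi\cdot a/\delta)$. There are subsolutions $(X_\delta,\Sigma_\delta)$ with the same energy such that, as $\delta\to0$,
\[
\|X_\delta-X\|_{C^1_tC^0_a}\to0,\qquad \sup_a\dist\big(z_\delta(a),W_{s_\delta(a)}z(a)\big)\to0.
\]
\end{lemma}

\begin{proof}
\textbf{The motion.}
Let $\Psi$ be periodic with $\Psi''=\psi$. Set $\Omega(t)=|\xi|^{-2}(\zeta\otimes\xi-\xi\otimes\zeta)$, so that $\Omega\xi=\zeta$. For each fixed $t$, the field
\[
v=\delta^2\,\Omega\nabla\big(\chi\,\Psi(\xi\cdot a/\delta)\big)
\]
is divergence-free, has zero mean, and is supported in $(0,1)^d$. Let $Y(t,\cdot)$ be the time-one map of this autonomous field, and put $X_\delta(t,a)=X(t,Y(t,a))$. This is a motion, since $\zeta$ is constant near $t=0$ and $t=1$.

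Write the trajectory of $v$ starting at $a$ as $a+\delta y(\tau)$. With $\vartheta=\xi\cdot a/\delta$,
\[
\frac{dy}{d\tau}=\chi(a+\delta y)\Psi'(\vartheta+\xi\cdot y)\,\zeta+\delta\,\Psi(\vartheta+\xi\cdot y)\,\Omega\nabla\chi(a+\delta y),\qquad y(0)=0.
\]
Regard $t,a,\vartheta,\delta$ as independent parameters. Then $y(1)$ is smooth in all of them, including at $\delta=0$. It is periodic in $\vartheta$ and vanishes for $a$ outside the support of $\chi$. At $\delta=0$ it equals $\chi(a)\Psi'(\vartheta)\zeta$, because $\zeta\cdot\xi=0$.

In this proof, $O(\delta)$ denotes $\delta$ times a smooth function of $(t,a,\vartheta,\delta)$, periodic in $\vartheta$, evaluated at $\vartheta=\xi\cdot a/\delta$. Such a term tends to zero uniformly together with all its time derivatives. We have shown that $Y=a+O(\delta)$ and $\nabla Y=\Id+s_\delta\,\zeta\otimes\xi+O(\delta)$. Hence
\begin{equation}\label{eq:Adelta}
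X_\delta=X+O(\delta),\qquad A_\delta=A(\Id+s_\delta\,\zeta\otimes\xi)+O(\delta),\qquad A_\delta H=AH+O(\delta).
\end{equation}

\textbf{The stress.}
Define the Eulerian vector field
\[
f=\ddot X_\delta\circ X_\delta^{-1}-\ddot X\circ X^{-1}-\D\big((s_\delta A_\delta HA_\delta^T)\circ X_\delta^{-1}\big).
\]
Since $X-a$ is periodic and the flow of $v$ preserves volume,
\[
\int(X_\delta-X)\,da=\int(Y-a)\,da=\int v\,da=0.
\]
Therefore $f$ has zero mean. Set
\[
\Sigma_\delta=\Sigma\circ Y+s_\delta A_\delta HA_\delta^T+(\mathcal Rf)\circ X_\delta+c_\delta(t)\Id,
\]
where $c_\delta$ is chosen to keep the energy unchanged. As $(\Sigma\circ Y)\circ X_\delta^{-1}=\Sigma\circ X^{-1}$, the pair $(X_\delta,\Sigma_\delta)$ satisfies \eqref{eq:sub} with the original pressure.

By the Piola identity,
\[
f\circ X_\delta=\ddot X_\delta-\ddot X\circ Y-\D_a(s_\delta A_\delta H).
\]
In the last term, the derivative falling on $\vartheta$ vanishes exactly, because $H\xi=0$. So \eqref{eq:Adelta} gives
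\[
f\circ X_\delta=-\psi(\xi\cdot a/\delta)\D_a(\chi AH)+O(\delta).
\]
By Lemma \ref{lem:anti}, $(\mathcal Rf)\circ X_\delta\to0$ in $C^1_tC^0_a$.

Since $s_\delta\rightharpoonup0$, the integral $\int s_\delta\Tr(AHA^T)\,da$ tends to zero in $C^1([0,1])$. Also $\dot X_\delta=\dot X+O(\delta)$. It follows that $c_\delta\to0$ in $C^1([0,1])$. Thus $\Sigma_\delta-\Sigma-s_\delta AHA^T\to0$ in $C^1_tC^0_a$, which together with \eqref{eq:Adelta} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}
We first realize one tree on one open set.

\begin{lemma}\label{lem:local}
Let $(X,\Sigma)$ be a subsolution, $\mathcal T$ a tree, $Q\subset(0,1)^d$ an open set, and $\eta>0$. There are disjoint open sets $Q_\ell\subset Q$ with $\big||Q_\ell|-p_\ell|Q|\big|\le\eta$, and a subsolution with the same energy and with $\|\wt X-X\|_{C^1_tC^0_a}\le\eta$, such that $\wt z(a)$ is within distance $\eta$ of
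\begin{enumerate}
\item $z(a)$, if $a\notin Q$;
\item the hull of $\mathcal T$ at $z(a)$, if $a\in Q$;
\item $Z_\ell(z(a))$, if $a\in Q_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the depth. The trivial tree needs no argument, so let $\mathcal T=(W,s_\pm,\mathcal T_\pm)$.

Mollify the periodic step function that equals $s_\pm$ on intervals of length $p_\pm$. This gives a smooth $\psi$ with zero mean and values in $[s_-,s_+]$, equal to $s_\pm$ on open intervals $J_\pm$ of length as close to $p_\pm$ as we wish. Choose $\chi\in C_c^\infty(Q;[0,1])$ equal to one on an open set $Q'$ with $|Q\setminus Q'|$ small. Apply Lemma \ref{lem:wave}, and put
\[
Q_\pm=\{a\in Q':\xi\cdot a/\delta\in J_\pm+\ZZ\}.
\]
As $\delta\to0$, we have $|Q_\pm|\to|J_\pm||Q'|$. Everywhere $s_\delta\in[s_-,s_+]$. Moreover, $s_\delta=s_\pm$ on $Q_\pm$ and $s_\delta=0$ outside $Q$.

Fix $\delta$ small, and apply the induction hypothesis first to $(\mathcal T_+,Q_+)$ and then to $(\mathcal T_-,Q_-)$. The outcomes and hulls of these trees depend in a Lipschitz way on the starting state, on bounded sets. The conclusion follows if all the tolerances are small enough.
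\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
By continuity, each $a$ has a closed neighborhood $B$ on which its tree has the following two properties. The hull at $z(a')$ lies in $\mathcal U$ for every $a'\in B$, and
\begin{equation}\label{eq:strict}
\sum_\ell p_\ell\sup_{a'\in B}f_i\big(z(a'),Z_\ell(z(a'))\big)<\inf_Bb_i\qquad\text{for all } i.
\end{equation}
Divide the unit cube into finitely many cubes, each with closure in one such neighborhood. Assign the corresponding tree to each cube. The union $\mathcal K$ of the hulls over the closed cubes is a compact subset of $\mathcal U$, and it contains $z(\TT^d)$.

Apply Lemma \ref{lem:local} to the open cubes one after another. As the tolerances tend to zero, the final states approach $\mathcal K$ uniformly. They therefore lie in $\mathcal U$, and $f_i(z,\wt z)$ stays bounded. The sets $Q_\ell$ fill the torus up to a set of vanishing measure, and on $Q_\ell$ the state $\wt z(a)$ approaches $Z_\ell(z(a))$ uniformly. Multiplying \eqref{eq:strict} by the volume of the cube and summing over the cubes gives the result.
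\end{proof}

\section{Concentrating the stress error}\label{sec:conc}

In this section and the next, $(X,\Sigma)$ is $(\gamma,m,S,K)$-admissible. We write $t_j=j/\gamma$ and $I_j=I_j^\gamma$. The constants $c,C>0$ depend only on $d$. They do not depend on $C_0$, which is chosen last.

\subsection{Redistributing the pressure}
Choose smooth functions $\mu_j$ on $\TT^d$ such that
\[
0\le\mu_j(a)-\sup_{t\in I_j}[R^\circ]_\gamma(t,a)\le c_0\min g.
\]
By \eqref{A2}, $\bar\mu_j:=\int\mu_j\,da\le2c_0\min g$. Fix $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\ZZ}\chi^2(\cdot-j)=1$, and let $\chi_j(t)=\chi(\gamma t-j)$.

Let $M\ge1$ be a dimensional constant, to be fixed in Lemma \ref{lem:decomp}, and require $8Mc_0\le1$. We replace $\Sigma$ by
\[
\Sigma+M\sum_j\chi_j^2(\mu_j-\bar\mu_j)\Id.
\]
The added term is a pressure with zero mean, so we still have a subsolution with the same motion and energy. From now on $R$ is the error of this subsolution, while $R^\circ$ keeps its earlier meaning. Thus
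\begin{equation}\label{eq:Rwin}
R=\wt m\Id+\sum_j\chi_j^2(\rho_j\Id+R^\circ),\qquad \rho_j=g-\wt m+M(\mu_j-\bar\mu_j).
\end{equation}

Both $\wt m$ and $M\bar\mu_j$ are at most $\frac14\min g$, so
\[
\tfrac12g+M\mu_j\le\rho_j\le g+M\mu_j.
\]
Define $\nu_j(a)=g(t_j)+M\mu_j(a)>0$. By \eqref{A1}--\eqref{A3},
\begin{equation}\label{eq:nu}
c\nu_j\le\rho_j\le[\rho_j]_\gamma\le C\nu_j\ \text{ on } I_j,\qquad
\nu_j\le\frac{CS}K,\qquad \int_{\TT^d}\nu_j\,da\le2m.
\end{equation}

\subsection{Decomposition into rank-one terms}
We now fix a label $a$ and omit it from the notation. Our goal is to build a tree at $z(a)$. Set
\[
G_j(t)=A(t)A(t_j)^{-1}.
\]
Since $\dot G_j=LG_j$, condition \eqref{A1} gives
\begin{equation}\label{eq:G}
[G_j-\Id]_\gamma+[G_j^{-1}-\Id]_\gamma\le Cc_0\quad\text{on } I_j.
\end{equation}
Let $\be_k$ and $\Gamma_k$, $1\le k\le d^2$, be the unit vectors and linear forms of Lemma \ref{lem:geom}.

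\begin{lemma}\label{lem:decomp}
For suitable $M$ and $c_0$ depending only on $d$, there are smooth functions $h_{jk}(t)$ that are supported in $\{|t-t_j|\le2/\gamma\}$, are constant near $t=0$ and near $t=1$, and satisfy
\begin{equation}\label{eq:h}
|h_{jk}|+\frac{|\dot h_{jk}|}{\gamma}+\frac{|\ddot h_{jk}|}{K\gamma^2}\le C\sqrt{\nu_j}.
\end{equation}
Moreover,
\begin{equation}\label{eq:decomp}
R=\wt m\Id+R_{\rm mol}+\sum_{j,k}h_{jk}^2\,G_j\be_k\otimes G_j\be_k,\qquad
[R_{\rm mol}]_{K\gamma}\le\frac CK\sum_j\nu_j\mathbf 1_{I_j}.
\end{equation}
\end{lemma}

\begin{proof}
On $I_j$, let $U_j=G_j^{-1}(\rho_j\Id+R^\circ)G_j^{-T}$. Since $|R^\circ|\le\rho_j/M$, we have
\[
|U_j/\rho_j-\Id|\le C(c_0+M^{-1}),
\]
with $C$ independent of $M$. As $\Gamma_k(\Id)>0$, we can fix $M$ large and then $c_0$ small so that $\Gamma_k(U_j)\ge c\nu_j$ on $I_j$. Also $[U_j]_\gamma\le C\nu_j$. Thus
\[
h^0_{jk}=\chi_j\sqrt{\Gamma_k(U_j)}
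\]
is smooth and satisfies $[h^0_{jk}]_\gamma\le C\sqrt{\nu_j}$. By \eqref{eq:Rwin},
\[
R=\wt m\Id+\sum_{j,k}(h^0_{jk})^2\,G_j\be_k\otimes G_j\be_k.
\]

Let $\tau=(K\gamma)^{-1}$. Restrict $h^0_{jk}$ to $[2\tau,1-2\tau]$, extend it to $\RR$ by its two endpoint values, and mollify with a kernel supported in $[-\tau,\tau]$. The result $h_{jk}$ has the stated support, is constant near $0$ and $1$, and satisfies \eqref{eq:h}. Furthermore, $|h_{jk}-h^0_{jk}|\le C\sqrt{\nu_j}/K$. Hence $(h^0_{jk})^2-h_{jk}^2$ is bounded by $C\nu_j/K$, and its derivative by $C\gamma\nu_j$. With \eqref{eq:G}, this proves \eqref{eq:decomp}.
\end{proof}

\subsection{Selecting the particles}\label{sec:select}
Let $\theta_j=\nu_j/S$. By \eqref{eq:nu}, $\theta_j\le C/K$, which is at most $\frac12$ if $C_0$ is large. For each pair $(j,k)$ in turn, apply the wave
\[
\zeta=0,\qquad H=h_{jk}^2\,A(t_j)^{-1}\be_k\otimes A(t_j)^{-1}\be_k,\qquad \xi\perp A(t_j)^{-1}\be_k,
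\]
with $s_-=-1$ and $s_+=\theta_j^{-1}-1$. This leaves $A$ unchanged and multiplies the $(j,k)$ term of \eqref{eq:decomp} by $1+s$. After all these waves, the error is
\begin{equation}\label{eq:selected}
\wt m\Id+R_{\rm mol}+\sum_{j,k}\iota_{jk}\,b_{jk}^2\,G_j\be_k\otimes G_j\be_k,\qquad b_{jk}=\frac{h_{jk}}{\sqrt{\theta_j}}.
\end{equation}
Here the $\iota_{jk}\in\{0,1\}$ are independent, with $\mathbb P(\iota_{jk}=1)=\theta_j$. On the hull, the same formula holds with $\iota_{jk}\in[0,1]$. By \eqref{eq:h},
\begin{equation}\label{eq:b}
|b_{jk}|+\frac{|\dot b_{jk}|}{\gamma}+\frac{|\ddot b_{jk}|}{K\gamma^2}\le C\sqrt S.
\end{equation}

We call $(j,k)$ \emph{selected} if $\iota_{jk}=1$. It is \emph{isolated} if it is selected and no other pair $(j',k')$ with $|j-j'|\le6$ is selected. The windows $I_j$ of distinct isolated pairs are disjoint. By independence,
\begin{equation}\label{eq:prob}
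\mathbb P\big((j,k)\text{ is isolated}\big)\le\frac{\nu_j}S,\qquad
\mathbb P\big((j,k)\text{ is selected but not isolated}\big)\le\frac{C\nu_j}{KS}.
\end{equation}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

It remains to cancel the isolated terms of \eqref{eq:selected}. We fix an isolated pair $(j,k)$ and write $G=G_j$, $\be=\be_k$ and $b=b_{jk}$.

\begin{lemma}\label{lem:cancel}
Consider a state with first component $F_*(a)$ whose second component agrees with $A$ on $I_j$. There is a tree that does not change this state outside $I_j$ and such that, on its hull and for $t\in I_j$:
\begin{enumerate}
\item $[\wt L-L]_{K\gamma}\le CK\gamma$;
\item $c\lambda_1(\sigma(t_j))\le\lambda_1(\wt\sigma)\le CS$ and $\lambda_2(\wt\sigma)\le CS/K$;
\item the error changes by $-s^2b^2\,G\be\otimes G\be+R_{\rm new}$, where $s\in[-1,1]$ is a constant and $[R_{\rm new}]_{K\gamma}\le CS/K$.
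\end{enumerate}
At every leaf, $s^2=1$.
\end{lemma}

The lemma is proved in the next two subsections. All its waves are applied with $s_\pm=\pm1$.

On $I_j$, we write the second component of the current state as $G(t)P(t)A(t_j)$, so that $P=\Id$ at the start. Then
\begin{equation}\label{eq:frame}
\wt\sigma=G\,P\sigma(t_j)P^TG^T,\qquad \wt L-L=G\,\dot PP^{-1}G^{-1}.
\end{equation}
Let $(\xi,\zeta,H)$ be a wave supported in $I_j$, and suppose that $P$ equals a constant $P_*$ on the support of $(\zeta,H)$. With $B=P_*A(t_j)$, the triple $(B^T\xi,B^{-1}\zeta,B^{-1}HB^{-T})$ is also a wave. By \eqref{eq:action}, it acts as
\begin{equation}\label{eq:normal}
P\mapsto(\Id+s\,\zeta\otimes\xi)P,\qquad \Sigma\mapsto\Sigma+s\,GHG^T.
\end{equation}
We specify all waves in this normalized form.

For a positive semidefinite matrix $U$, let
\[
\Lambda(U)=\max\{\xi\cdot U\xi:\xi\perp\be,\ |\xi|=1\}.
\]
Every two-dimensional subspace contains a nonzero vector of $\be^\perp$. Therefore
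\begin{equation}\label{eq:interlace}
\lambda_2(U)\le\Lambda(U)\le\lambda_1(U),\qquad
\min\{\xi\cdot U\xi:\xi\perp\be,\ |\xi|=1\}\le\lambda_{d-1}(U).
\end{equation}

\subsection{Amplification of the field}
Choose cutoffs $\omega_i(t)\in[0,1]$, $1\le i\le K$, such that
\[
\omega_i=1\ \text{ near }\Big\{\gamma|t-t_j|\le3-\frac iK\Big\},\qquad
\omega_i=0\ \text{ near }\Big\{\gamma|t-t_j|\ge3-\frac{i-1}K\Big\},
\]
and $|\dot\omega_i|\le CK\gamma$, $|\ddot\omega_i|\le C(K\gamma)^2$. Each $\omega_i$ equals one on the supports of $\omega_{i+1}$ and of $b$. The supports of $\dot\omega_1,\dots,\dot\omega_K$ and $b$ are pairwise disjoint. The cutoffs are constant near every grid point, and in particular near $t=0$ and $t=1$.

Starting from $U_0=\sigma(t_j)$, we define $U_i$ recursively. Let $\xi_i$ be a unit eigenvector of $U_{i-1}$ for its largest eigenvalue, and let $w\perp\xi_i$ be a unit vector. The four lines spanned by $\xi_i\pm w$ and $\xi_i\pm2w$ make angles greater than $18^\circ$ with one another. So at most one of them makes an angle less than $9^\circ$ with the line spanned by $\be$. We can thus pick $\zeta_i\in\{w,2w\}$ such that both lines spanned by $\xi_i\pm\zeta_i$ make an angle of at least $9^\circ$ with it.

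Apply the wave $(\xi_i,\omega_i\zeta_i,0)$. If its outcome is $s_i=\pm1$, set
\[
U_i=(\Id+s_i\,\zeta_i\otimes\xi_i)\,U_{i-1}\,(\Id+s_i\,\xi_i\otimes\zeta_i).
\]
This is the value of $P\sigma(t_j)P^T$ on $\{\omega_i=1\}$, where $P$ is constant.

Since $U_{i-1}\ge\lambda_1(U_{i-1})\,\xi_i\otimes\xi_i$, we have
\begin{equation}\label{eq:lower}
U_i\ge\lambda_1(U_{i-1})\,(\xi_i+s_i\zeta_i)\otimes(\xi_i+s_i\zeta_i).
\end{equation}
The shear has operator norm at most $3$, so $\lambda_l(U_i)\le9\lambda_l(U_{i-1})$ for every $l$. From this, \eqref{eq:lower} and the choice of $\zeta_i$, we obtain
\[
\lambda_1(U_i)\ge2\lambda_1(U_{i-1}),\qquad \Lambda(U_i)\ge c\,\lambda_1(U_i).
\]

On each branch, stop at the first $n\ge1$ with $\lambda_1(U_n)\ge S/K^2$. By the lower bound in \eqref{A4}, $n\le K$. If $n=1$, then $\lambda_l(U_n)\le9\lambda_l(\sigma(t_j))$ for all $l$. If $n>1$, then $\lambda_1(U_n)\le9S/K^2$. In both cases, \eqref{A4} gives
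\begin{equation}\label{eq:Un}
\lambda_1(U_n)\le\frac{9S}K,\qquad \lambda_{d-1}(U_n)\le\frac{9S}{K^2},\qquad \Lambda(U_n)\ge c\,\lambda_1(U_n)\ge\frac{cS}{K^2}.
\end{equation}

Let $U(t)=P(t)\sigma(t_j)P(t)^T$ at any point of the hull built so far. At each time, $U(t)$ is obtained from some $U_{i-1}$, $1\le i\le n$, by a shear with parameter $s\omega_i(t)\in[-1,1]$ for a constant $s$. The bound \eqref{eq:lower} holds for these parameters as well, and at most one cutoff varies at any time. Hence
\begin{equation}\label{eq:ampl}
\lambda_1(U(t))\ge\lambda_1(\sigma(t_j)),\qquad [U]_{K\gamma}\le\frac{CS}K,\qquad [\dot PP^{-1}]_{K\gamma}\le CK\gamma.
\end{equation}
For the last bound, we used that $\dot PP^{-1}=s\,\dot\omega_i\,\zeta_i\otimes\xi_i$ on the support of $\dot\omega_i$, and that $\dot P=0$ elsewhere.

\subsection{The final shear}
There is a unit vector $\xi\perp\be$ such that
\begin{equation}\label{eq:beta}
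\beta^2:=\xi\cdot U_n\xi\in\Big[\frac{cS}{K^2},\frac{9S}{K^2}\Big],\qquad \beta>0.
\end{equation}
Indeed, if $\Lambda(U_n)\le9S/K^2$, we take a maximizer and use \eqref{eq:Un}. Otherwise, \eqref{eq:interlace} and \eqref{eq:Un} show that $d\ge3$ and that the minimum over the unit sphere of $\be^\perp$ is at most $9S/K^2$. This sphere is connected, so the value $9S/K^2$ is attained.

Write $U_n\xi=\beta^2\xi+y$ with $y\perp\xi$. We apply the wave with normal $\xi$ and
\[
\zeta=\frac b\beta\,\be,\qquad H=\frac b\beta\,(\be\otimes y+y\otimes\be).
\]
It is supported where $U(t)=U_n$. For $s\in[-1,1]$, it replaces $U(t)$ by
\begin{equation}\label{eq:Us}
U^s(t)=U(t)+sH+sb\beta\,(\be\otimes\xi+\xi\otimes\be)+s^2b^2\,\be\otimes\be.
\end{equation}
The states on the hull of the amplification stage are covered below by taking $s=0$.

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
On the support of $b$, we have $\dot PP^{-1}=s\,\dot b\,\beta^{-1}\be\otimes\xi$. By \eqref{eq:b} and \eqref{eq:beta}, this is bounded by $CK\gamma$ and its derivative by $C(K\gamma)^2$. Together with \eqref{eq:G}, \eqref{eq:frame} and \eqref{eq:ampl}, this proves $(1)$.

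Next, $|y|^2\le|U_n\xi|^2\le\beta^2\lambda_1(U_n)$. Hence $|H|\le CS$, and so $\lambda_1(U^s)\le CS$. By \eqref{eq:Us}, the quadratic forms of $U^s$ and $U$ agree on $\be^\perp$. On the support of $b$, it follows from \eqref{eq:interlace} and \eqref{eq:Un} that
\[
\lambda_2(U^s)\le\Lambda(U_n)\le\frac{9S}K,\qquad \lambda_1(U^s)\ge\Lambda(U_n)\ge c\,\lambda_1(\sigma(t_j)).
\]
Elsewhere $U^s=U$, and we use \eqref{eq:ampl}. Conjugation by $G$ changes eigenvalues by bounded factors, so $(2)$ follows.

Finally, recall that $R=\Sigma-\sigma-L-L^T$ and $\sigma(t)=G\sigma(t_j)G^T$. The term $sH$ in \eqref{eq:Us} cancels against the change of $\Sigma$ in \eqref{eq:normal}. The error therefore changes by $-s^2b^2\,G\be\otimes G\be+R_{\rm new}$, where
\[
R_{\rm new}=G\big(\sigma(t_j)-U(t)-sb\beta(\be\otimes\xi+\xi\otimes\be)\big)G^T-(\wt L-L)-(\wt L-L)^T.
\]
The first two terms in the bracket are controlled by \eqref{A4} and \eqref{eq:ampl}. For the third, $[b\beta]_\gamma\le CS/K$ by \eqref{eq:b} and \eqref{eq:beta}. The viscous terms are controlled by $(1)$, since $K\gamma\le S/K$ by \eqref{A3}. This proves $(3)$.
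\end{proof}

\subsection{Estimates on the new subsolution}
At each leaf of the tree of Section \ref{sec:select}, apply Lemma \ref{lem:cancel} to the isolated pairs one after another. This is allowed because their windows are disjoint. We obtain a tree at $z(a)$.

\subsubsection*{Bounds on the hull}
Each time lies in a bounded number of windows. By \eqref{eq:nu}, \eqref{eq:decomp}, \eqref{eq:selected}, \eqref{eq:b} and Lemma \ref{lem:cancel}, every state on the hull satisfies
\begin{gather*}
|\wt L|\le CK\gamma,\qquad [\wt R-\wt m\Id]_{K\gamma}\le CS,\\
c\min\lambda_1(\sigma)\le\lambda_1(\wt\sigma)\le CS,\qquad \lambda_2(\wt\sigma)\le CS/K.
\end{gather*}
Outside the isolated windows we used $\wt\sigma=\sigma$ and \eqref{A4}. The minimum is taken over all $(t,a)$. If $C_0$ is large, the hull therefore lies in the open set $\mathcal U\subset\mathcal Z$ defined by the following strict inequalities on $[0,1]$:
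\begin{gather*}
|\wt L|<c_0\wt\gamma,\qquad [\wt R-\wt m\Id]_{K\gamma}<C_0S,\\
C_0^{-1}\min\lambda_1(\sigma)<\lambda_1(\wt\sigma)<C_0S,\qquad \lambda_2(\wt\sigma)<C_0S/K.
\end{gather*}

\subsubsection*{Bounds in expectation}
At a leaf,
\begin{equation}\label{eq:final}
\wt R-\wt m\Id=R_{\rm mol}+\sum_{\substack{(j,k)\text{ selected,}\\ \text{not isolated}}}b_{jk}^2\,G_j\be_k\otimes G_j\be_k+\sum_{(j,k)\text{ isolated}}R_{\rm new}^{jk}.
\end{equation}
Let $I$ be one of the new windows $I^{\wt\gamma}_{j'}$. Its length is at most $1/\gamma$, so it meets at most eight of the $I_j$. Let $\nu_I$ be the sum of the corresponding $\nu_j$. Define the continuous function
\[
f_I(z,\wt z)=K\sup_I\,[\wt R-\wt m\Id]_{K\gamma}+\frac S{K\gamma}\sup_I|\wt L-L|+\sup_I|\wt\Phi-\Phi|^2.
\]
We estimate the contributions to $\mathbb Ef_I$.
\begin{itemize}
\item The term $R_{\rm mol}$ contributes at most $C\nu_I$, by \eqref{eq:decomp}.
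\item A pair that is selected but not isolated contributes at most $CKS$. By \eqref{eq:prob}, this happens with probability at most $C\nu_j/(KS)$.
\item An isolated pair contributes at most $CS$ to each of the three terms of $f_I$. This follows from Lemma \ref{lem:cancel} and $|\wt\Phi-\Phi|^2\le2\Tr\wt\sigma+2\Tr\sigma$. It happens with probability at most $\nu_j/S$.
\end{itemize}
Outside the isolated windows, $\wt L=L$ and $\wt\Phi=\Phi$. Hence $\mathbb Ef_I<C_1\nu_I(a)$ for a dimensional constant $C_1$.

\subsubsection*{Conclusion}
We apply Proposition \ref{prop:real} with the set $\mathcal U$, the functions $f_I$, and the bounds $C_1\nu_I$. By \eqref{eq:nu}, we obtain a subsolution with the same energy, with all states in $\mathcal U$, and with
\begin{equation}\label{eq:fI}
\int_{\TT^d}f_I(z(a),\wt z(a))\,da\le16C_1m\qquad\text{for every new window } I.
\end{equation}

Note that $[\,\cdot\,]_{\wt\gamma}\le[\,\cdot\,]_{K\gamma}$. Membership in $\mathcal U$ thus gives $(1)$, $(3)$ and the second bound in $(2)$ of Proposition \ref{prop:main}. If $c_0C_0\ge16C_1$, then \eqref{eq:fI} gives
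\[
\|\wt R-\wt m\Id\|_{(\wt\gamma)}\le16C_1m/K\le c_0\wt m.
\]

It remains to prove $(4)$. We have
\begin{align*}
(\wt u-u)\circ\wt X&=\p_t(\wt X-X)+(u\circ X-u\circ\wt X),\\
(\nabla\wt u-\nabla u)\circ\wt X&=(\wt L-L)+(\nabla u\circ X-\nabla u\circ\wt X),\\
(\wt F-F)\circ\wt X&=(\wt\Phi-\Phi)+(F\circ X-F\circ\wt X).
\end{align*}
The fields $u$ and $F$ are smooth, and $\|\wt X-X\|_{C^1_tC^0_a}$ can be taken as small as we wish. So the first line, and the last bracket in each of the other two, can be made uniformly small. Since $\wt X$ preserves volume, \eqref{eq:fI} gives $(4)$ for $C_0$ large. This completes the proof of Proposition \ref{prop:main}. \qed

\appendix

\section{The energy equality above the threshold}\label{app:EE}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We may assume that $q=\frac{2r}{r-1}$, so that $\frac1r+\frac1q=\frac1{q'}$. Denote mollification in space by a subscript $\delta$. The mollified fields are absolutely continuous in time. For all $s\le t$,
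\begin{align*}
\frac12\|u_\delta\|_2^2\Big|_s^t+\int_s^t\|\nabla u_\delta\|_2^2&=\int_s^t\!\!\int(u\otimes u-FF^T)_\delta:\nabla u_\delta,\\
\frac12\|F_\delta\|_2^2\Big|_s^t&=\int_s^t\!\!\int\big(((\nabla u)F)_\delta+\mathcal C_\delta\big):F_\delta,
\end{align*}
where $\mathcal C_\delta=u\cdot\nabla F_\delta-(u\cdot\nabla F)_\delta$.

The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} shows that $\mathcal C_\delta\to0$ in $L^{q'}_{t,x}$ when $u\in L^r_tW^{1,r}$ and $F\in L^q_{t,x}$. Moreover, $u\otimes u\in L^2_{t,x}$, $FF^T\in L^{r'}_{t,x}$ and $(\nabla u)F\in L^{q'}_{t,x}$. We can therefore let $\delta\to0$ in both identities. Adding them and using
\[
\int u\otimes u:\nabla u\,dx=0,\qquad FF^T:\nabla u=(\nabla u)F:F,
\]
we obtain \eqref{eq:EE}.
\end{proof}

\section{Two technical tools}\label{app:tools}

\subsection{A geometric lemma}
The following decomposition is of the type introduced by Nash \cite{Nash}.

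\begin{lemma}\label{lem:geom}
There are unit vectors $\be_k$ and linear forms $\Gamma_k$, $1\le k\le d^2$, such that $\Gamma_k(\Id)>0$ and $U=\sum_k\Gamma_k(U)\,\be_k\otimes\be_k$ for every symmetric matrix $U$.
\end{lemma}

\begin{proof}
Let $\mathbf n_i$ be the coordinate vectors. Set $\mathbf n_{il}^\pm=(\mathbf n_i\pm\mathbf n_l)/\sqrt2$ and $\kappa=\Tr U/(2d^2)$. Then
\[
U=\sum_i\big(U_{ii}-(d-1)\kappa\big)\,\mathbf n_i\otimes\mathbf n_i+\sum_{i<l}\sum_\pm(\kappa\pm U_{il})\,\mathbf n_{il}^\pm\otimes\mathbf n_{il}^\pm,
\]
and all the coefficients are positive at $U=\Id$.
\end{proof}

\subsection{The antidivergence along trajectories}
We use the antidivergence of \cite{DS13}, in the $d$-dimensional form of \cite[Appendix B]{CL22}:
\[
(\mathcal Rf)_{kl}=\Delta^{-1}(\p_kf_l+\p_lf_k)-\frac{\delta_{kl}}{d-1}\Delta^{-1}\D f-\frac{d-2}{d-1}\Delta^{-2}\p_k\p_l\D f.
\]
It is symmetric and traceless, and $\D\mathcal Rf=f$ when $f$ has zero mean. Its symbol is smooth away from the origin and homogeneous of degree $-1$. Hence $\mathcal R$ is the convolution with a periodic kernel $\mathsf k$ that is smooth away from the origin and satisfies
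\[
|\mathsf k(x)|\le C|x|^{1-d},\qquad |\nabla\mathsf k(x)|\le C|x|^{-d},
\]
where $|x|$ is the distance to the origin in $\TT^d$.

\begin{lemma}\label{lem:anti}
Let $X_\delta$ and $X$ be motions such that $X_\delta\to X$ in $C^1_tC^0_a$ and such that $\nabla X_\delta$ and $\nabla\dot X_\delta$ are uniformly bounded. Let $\psi$ be smooth and periodic with zero mean, let $\xi\ne0$, and let $V(t,a)$ be smooth with compact support in $(0,1)^d$ in the variable $a$. If $f_\delta$ are smooth and
\[
f_\delta\circ X_\delta-\psi(\xi\cdot a/\delta)V\to0\quad\text{in } C^1_tC^0_a,
\]
then $(\mathcal Rf_\delta)\circ X_\delta\to0$ in $C^1_tC^0_a$.
\end{lemma}

\begin{proof}
Since $X_\delta$ preserves volume,
\begin{gather*}
(\mathcal Rf_\delta)(t,X_\delta(t,a))=\int_{\TT^d}\mathsf k_\delta(t,a,a')\,(f_\delta\circ X_\delta)(t,a')\,da',\\
\mathsf k_\delta(t,a,a')=\mathsf k\big(X_\delta(t,a)-X_\delta(t,a')\big).
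\end{gather*}
The maps $X_\delta(t,\cdot)$ are uniformly bi-Lipschitz, and $\dot X_\delta(t,\cdot)$ is uniformly Lipschitz. Therefore
\[
|\mathsf k_\delta|+|\p_t\mathsf k_\delta|\le C|a-a'|^{1-d},
\]
with $C$ independent of $\delta$. We may thus differentiate in $t$ under the integral. In the integral and in its time derivative, we may also replace $f_\delta\circ X_\delta$ by $\psi(\xi\cdot a'/\delta)V$.

Split both integrals with a smooth cutoff at $|a-a'|\approx\rho$. The near parts are bounded by $C\rho$, uniformly in $\delta$. In the far parts, $\mathsf k_\delta$ and $\p_t\mathsf k_\delta$ converge uniformly to the kernels associated with $X$. What remains are integrals of $\psi(\xi\cdot a'/\delta)$ against a bounded, equicontinuous family of functions of $a'$, indexed by $(t,a)$. These tend to zero uniformly by the Riemann-Lebesgue lemma. Letting $\delta\to0$ and then $\rho\to0$ proves the claim.
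\end{proof}

\begin{thebibliography}{HQSZ26}

\bibitem[ABC22]{ABC} D.~Albritton, E.~Bru\'e, and M.~Colombo. Non-uniqueness of Leray solutions of the forced Navier-Stokes equations. \emph{Ann. of Math.} 196 (2022).

\bibitem[BMS21]{BMS} J.~Burczak, S.~Modena, and L.~Sz\'ekelyhidi Jr. Non uniqueness of power-law flows. \emph{Comm. Math. Phys.} 388 (2021).

\bibitem[BV19]{BV} T.~Buckmaster and V.~Vicol. Nonuniqueness of weak solutions to the Navier-Stokes equation. \emph{Ann. of Math.} 189 (2019).

\bibitem[CDR18]{CDR} M.~Colombo, C.~De~Lellis, and L.~De~Rosa. Ill-posedness of Leray solutions for the hypodissipative Navier-Stokes equations. \emph{Comm. Math. Phys.} 362 (2018).

\bibitem[CET94]{CET} P.~Constantin, W.~E, and E.~S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994).

\bibitem[ChL21]{ChenLiu} K.~Chen and J.~Liu. Weak solutions of the three-dimensional hypoviscous elastodynamics with finite kinetic energy. arXiv:2104.11872.

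\bibitem[CL21]{CL21} A.~Cheskidov and X.~Luo. Anomalous dissipation, anomalous work, and energy balance for the Navier-Stokes equations. \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem[CL22]{CL22} A.~Cheskidov and X.~Luo. Sharp nonuniqueness for the Navier-Stokes equations. \emph{Invent. Math.} 229 (2022).

\bibitem[DL89]{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989).

\bibitem[DR19]{DR} L.~De~Rosa. Infinitely many Leray-Hopf solutions for the fractional Navier-Stokes equations. \emph{Comm. Partial Differential Equations} 44 (2019).

\bibitem[DS09]{DS09} C.~De~Lellis and L.~Sz\'ekelyhidi Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009).

\bibitem[DS13]{DS13} C.~De~Lellis and L.~Sz\'ekelyhidi Jr. Dissipative continuous Euler flows. \emph{Invent. Math.} 193 (2013).

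\bibitem[ELM25]{ELM} T.~M. Elgindi, K.~Liss, and J.~C. Mattingly. Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\TT^2$. \emph{Duke Math. J.} 174 (2025).

\bibitem[EPP25a]{EPP1} A.~Enciso, J.~Pe\~nafiel-Tom\'as, and D.~Peralta-Salas. Steady 3d Euler flows via a topology-preserving convex integration scheme. arXiv:2501.13632.

\bibitem[EPP25b]{EPP2} A.~Enciso, J.~Pe\~nafiel-Tom\'as, and D.~Peralta-Salas. H\"older continuous dissipative solutions of ideal MHD with nonzero helicity. arXiv:2507.23749.

\bibitem[GS26]{GS} M.~Giardi and L.~Sz\'ekelyhidi Jr. Onsager's conjecture for ideal magnetohydrodynamics. arXiv:2609.19506.

\bibitem[HQSZ26]{HQSZ} T.~Y. Hou, X.~Qin, P.~Song, and W.~Zhang. A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations. arXiv:2611.06117.

\bibitem[HWY25]{HWY} T.~Y. Hou, Y.~Wang, and C.~Yang. Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation. Preprint, 2025.

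\bibitem[HX05]{HX} C.~He and Z.~Xin. On the regularity of weak solutions to the magnetohydrodynamic equations. \emph{J. Differential Equations} 213 (2005).

\bibitem[HZ21]{HZ} Y.~He and R.~Zi. Energy conservation for solutions of incompressible viscoelastic fluids. \emph{Acta Math. Sci.} 41 (2021).

\bibitem[Ise17]{IsettBook} P.~Isett. \emph{H\"older continuous Euler flows in three dimensions with compact support in time}. Annals of Mathematics Studies 196, Princeton University Press, 2017.

\bibitem[Ise18]{Isett} P.~Isett. A proof of Onsager's conjecture. \emph{Ann. of Math.} 188 (2018).

\bibitem[Lio60]{Lions} J.-L. Lions. Sur la r\'egularit\'e et l'unicit\'e des solutions turbulentes des \'equations de Navier Stokes. \emph{Rend. Sem. Mat. Univ. Padova} 30 (1960).

\bibitem[LLZ05]{LLZ} F.-H. Lin, C.~Liu, and P.~Zhang. On hydrodynamics of viscoelastic fluids. \emph{Comm. Pure Appl. Math.} 58 (2005).

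\bibitem[LQZZ26]{LQZZ} H.~Li, P.~Qu, Z.~Zeng, and M.~Zhang. Sharp non-uniqueness for the hyper-viscous compressible 3D Oldroyd-type models: beyond the Lions exponent. arXiv:2609.15073.

\bibitem[M\v S99]{MS99} S.~M\"uller and V.~\v Sver\'ak. Convex integration with constraints and applications to phase transitions and partial differential equations. \emph{J. Eur. Math. Soc.} 1 (1999).

\bibitem[M\v S03]{MS03} S.~M\"uller and V.~\v Sver\'ak. Convex integration for Lipschitz mappings and counterexamples to regularity. \emph{Ann. of Math.} 157 (2003).

\bibitem[Nas54]{Nash} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60 (1954).

\bibitem[Shi74]{Shinbrot} M.~Shinbrot. The energy equation for the Navier-Stokes system. \emph{SIAM J. Math. Anal.} 5 (1974).

\bibitem[TW21a]{TW1} W.~Tan and F.~Wu. On the energy equality for the incompressible viscoelastic flows. arXiv:2111.13547.

\bibitem[TW21b]{TW2} W.~Tan and F.~Wu. Energy conservation for the non-resistive MHD equations with physical boundaries. arXiv:2108.10479.

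\end{thebibliography}

\end{document}
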